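\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Hydrodynamic limit for the Wigner transform]{Hydrodynamic limit and sharp convergence rates for the Wigner transform of a harmonic chain with a momentum conserving noise}
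\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study, on the spatial scale $n$, an infinite harmonic chain perturbed by a noise of strength $\eps\in(0,1]$ that conserves energy and momentum. Whenever $\delta=(n\eps)^{-1}\to0$, we prove that the \emph{random} Wigner transform converges in probability, at each positive macroscopic time, to the solution of the fractional heat equation $\partial_te=-\hat c(-\partial_y^2)^{3/4}e$ in the unpinned case, and of the heat equation in the pinned case. Earlier results concern its average. The initial energy is only assumed to have a bounded mean and not to concentrate on wavenumbers $O(\delta^{1/2})$ (no pinning) or $O(\delta)$ (pinning). The error is bounded by $\delta^{1/2}$ plus a weighted energy of these modes, and neither term can be improved. We also describe the evolution when the energy does concentrate there.
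\end{abstract}

\maketitle

\section{Introduction}

This paper is about the transport of energy in the harmonic chain with conservative noise introduced in \cite{BBO}. Let $\eps$ be the strength of the noise and $n$ the scale of observation. For $n=\eps^{-1}\to\infty$ the averaged Wigner transform obeys a linear Boltzmann equation \cite{BOS}. For an unpinned chain the solutions of that equation spread according to a $3/2$-stable law \cite{JKO09,BB,MMM}. Komorowski and St\c{e}pie\'n \cite{KS} merged the two limits. They took $n=\eps^{-1-\gamma}$, assumed a bound on the initial energy weighted by $|k|^{-2a}$, $a\in(0,1]$, and obtained the fractional heat equation for $\gamma<2a/3$, and the heat equation in the pinned case for $\gamma<1/2$. In terms of $\delta=(n\eps)^{-1}=\eps^\gamma$, their rates have exponents below $3/13$ and $1/2$ respectively.

Jara, Komorowski and Olla \cite{JKO} then covered $\eps=n^{-s}$ for all $s\in[0,1)$. They assume a square integrable initial energy spectrum, and their convergence is weak in time and comes without a rate. A macroscopic mechanical component of the data was added in \cite{KO16}. See also \cite{BGJ} for a model with two conservation laws in equilibrium, \cite{Suda} for long range interactions and \cite{KO26} for heat baths. Out of equilibrium, all these results concern expectations. Convergence in probability is raised as a question in the introduction of \cite{JKO}. It is known for diffusive chains whose noise does not conserve momentum: see \cite{Ber} for a special model, and the recent work of Komorowski, Olla and Simon \cite{KOS} for the pinned chain with velocity flips, under a fourth moment hypothesis and after integration in time. The momentum conserving case is named in \cite{KOS} as a direction left open.

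We settle this question for the chain of \cite{BBO,KS}. Theorem \ref{main} gives convergence in probability at fixed times, with or without pinning, in the whole range $n\eps\to\infty$. This includes all $\gamma>0$ as well as fixed $\eps$. No moment beyond the mean energy is needed, and the condition on the spectrum is weaker than those of \cite{KS,JKO}. Theorem \ref{rates} gives the rate, and a deterministic approximation that is valid for all data of finite energy. Proposition \ref{sharp} shows that the rate and the spectral condition are sharp. Without pinning, Theorem \ref{layer} identifies the limit when the spectral condition fails.

The proof has two ingredients: an estimate of the mean (Theorem \ref{mean}) and one of the variance (Theorem \ref{var}). For the mean we do not pass through the Boltzmann equation. We combine an $L^2$ dissipation estimate, as in \cite{JKO}, with cross terms of hypocoercivity type \cite{DMS,BDL} and an approximate version of the fluid eigenmode used for kinetic equations in \cite{BM}. The variance bound rests on Theorem \ref{deloc}, a decay estimate for fourth moments that holds for every initial state. A Hilbert space identity for fourth order correlations is also central in \cite{KOS}, and one step of our argument is a version of the one block estimate of \cite{GPV}. What removes the moment hypotheses is a reduction to one localized initial state, for which the fourth moments satisfy a closed inequality.

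\section{Description of the model and preliminaries}

\subsection{The chain and the noise}

We take $\T=[-\pi,\pi]$ with the \emph{normalized} measure $dk$, and $\hat g(k)=\sum_xg_xe^{-ikx}$. The potential $(\alpha_x)_{x\in\Z}$ is real, even and exponentially decaying. We assume that $\hat\alpha$ is not constant, that $\hat\alpha(k)>0$ for $k\ne0$, and that $\hat\alpha''(0)>0$ if $\hat\alpha(0)=0$. The chain is \emph{pinned} if $\hat\alpha(0)>0$. Its dispersion relation is $\om=\hat\alpha^{1/2}$, and its dynamics is
$$
d\fq_x=\fp_x\,dt,\qquad d\fp_x=-(\alpha*\fq)_x\,dt+\sqrt\eps\sum_{x'}(Y_{x'}\fp_x)\circ d\mathsf w_{x'},
$$
where the $\mathsf w_x$ are independent Brownian motions, $\eps\in(0,1]$, and
$$
Y_x=(\fp_x-\fp_{x+1})\partial_{\fp_{x-1}}+(\fp_{x+1}-\fp_{x-1})\partial_{\fp_x}+(\fp_{x-1}-\fp_x)\partial_{\fp_{x+1}}.
$$
As in \cite{KS}, time is measured in units of $1/\eps$. Let $\tilde\om$ be the inverse Fourier transform of $\om$, let $u(t)=(\tilde\om*\fq,\fp)(t/\eps)\in\ell^2(\Z;\R^2)$, and let $\psi=u^1+iu^2$ be the wave function. Write $\tau_x$ for the shift by $x$ and $\ip\cdot\cdot$ for the scalar product, extended bilinearly to complex vectors. Let $d_x$ be the vector with $\ip{d_x}u=u^2_{x+1}-u^2_x$. In It\^o form,
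\begin{equation}\label{sde}
du=Au\,dt+\sum_xB_xu\,d\mathsf w_x,\qquad B_xu=\ip{d_x}u\,d_{x-1}-\ip{d_{x-1}}u\,d_x,
\end{equation}
where $A$ is the Fourier multiplier
$$
A(k)=\begin{pmatrix}0&\om/\eps\\-\om/\eps&-b\end{pmatrix},\qquad b(k)=3-2\cos k-\cos2k\asymp k^2.
$$
The operators $B_x$ and $A-\frac12\sum_xB_x^2$ are skew. Equation \eqref{sde} has bounded linear coefficients, and its solution conserves $\|u(t)\|=\|\psi(t)\|$ almost surely.

Unless we say otherwise, positive constants $c,C$ depend only on the potential. In particular they do not depend on $\eps$. Let $S_t=e^{tA}$. Since $b\le C\om$, the form $|U|^2+a\eps b\om^{-1}\operatorname{Re}(U^1U^{2*})$ is, for small $a>0$, a Lyapunov function for $\dot U=A(k)U$, and it gives
\begin{equation}\label{S}
|S_t(k)|^2\le Ce^{-c_0b(k)t}.
\end{equation}
By splitting the integral at $t/2$ one checks that, for $0\le\gamma<1$ and $\lambda\in[0,C]$,
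\begin{equation}\label{conv}
\int_0^t\lambda e^{-c\lambda(t-s)}(1+s)^{-\gamma}ds\le C_\gamma(1+t)^{-\gamma}.
\end{equation}

\subsection{Formulation of the main results}

For $\xi\in\R$ and $J\in L^\infty(\T)$ put $k_\pm=k\pm\xi/2$ and
$$
W(\psi;\xi,J)=\int J(k)\hat\psi(k_+)\hat\psi^*(k_-)\,dk,\qquad\bar J=\int J\,dk.
$$
Thus $W(\psi;\xi,1)=\sum_xe^{-i\xi x}|\psi_x|^2$. Let $\delta=(n\eps)^{-1}$. The two cases are treated together with the following notation.
$$
\begin{array}{l|ccccc}
&\nu&\hat c&\ka_\delta&\vartheta_\delta(k)&\varrho_\delta\\ \hline
\text{no pinning}&3/2&(\hat\alpha''(0)/2)^{3/4}/\sqrt{24}&\delta^{1/2}&1\wedge\delta k^{-2}&\delta^{1/2}\\[2pt]
\text{pinning}&2&\int(\om')^2b^{-1}dk+3\eps^2&\delta&1\wedge\delta|k|^{-1}&\delta\log(e/\delta)
\end{array}
$$
For a Schwartz function $\tilde J(y,k)=\int_\R e^{-ipy}J(p,k)\,dp$ on $\R\times\T$, the Wigner transform at macroscopic time $t$ is the random variable
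$$
\ip{W_n(t)}{\tilde J}=\frac1{2n}\int_\R W\big(\psi(t\delta^{-\nu});p/n,J(p,\cdot)\big)\,dp.
$$
If $\tilde J=F(y)$, it equals $(2n)^{-1}\sum_xF(x/n)|\psi_x(t\delta^{-\nu})|^2$, the empirical energy profile.

In the next two theorems $n\to\infty$, $\eps=\eps_n\to\eps_*\in[0,1]$ and $\delta\to0$. The initial data depend on $n$, are independent of the noise, and satisfy
\begin{equation}\label{H1}
\sup_nn^{-1}\E\|\psi(0)\|^2<\infty.
\end{equation}

\begin{thm}\label{main}
Suppose that for every $K>0$
\begin{equation}\label{H2}
\lim_{n\to\infty}\frac1n\,\E\int_{|k|\le K\ka_\delta}|\hat\psi(0,k)|^2dk=0,
\end{equation}
and that for some finite measure $e_0$ and all $F\in C_0(\R)$,
\begin{equation}\label{H3}
\frac1{2n}\sum_xF(x/n)|\psi_x(0)|^2\to\int F\,de_0\quad\text{in probability}.
\end{equation}
Let $e(t)$ solve $\partial_te=-\hat c(-\partial_y^2)^{\nu/2}e$, $e(0)=e_0$, with $\hat c$ evaluated at $\eps_*$. Then for all $t>0$ and $\tilde J$,
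\begin{equation}\label{limit}
\ip{W_n(t)}{\tilde J}\to\iint\tilde J(y,k)\,e(t,y)\,dy\,dk\quad\text{in probability}.
\end{equation}
If \eqref{H3} holds for the expectations instead, then so does \eqref{limit}.
\end{thm}

The hypotheses of \cite{KS} and \cite{JKO} each imply \eqref{H2}. So does the choice $\psi(0)=\sqrt n\,\psi_0$, $\eps=1$, with any fixed $\psi_0\in\ell^2$. Hence, in the unpinned chain, the energy of every such state spreads on the scale $t^{2/3}$ according to the symmetric $3/2$-stable law, in probability and not just on average.

\begin{thm}\label{layer}
Let the chain be unpinned. In place of \eqref{H2} and \eqref{H3} assume only tightness: $\lim_{L\to\infty}\limsup_nn^{-1}\E\sum_{|x|>Ln}|\psi_x(0)|^2=0$. Then for all $t>0$ and $\tilde J$,
$$
\E\left|\ip{W_n(t)}{\tilde J}-\frac1{2n}\int_\R\bar J(p)\,e^{-\hat c|p|^{3/2}t}\,W\Big(\psi(0);\frac pn,\frac{b}{b+i\delta p\,\om'}\Big)dp\right|\to0.
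$$
\end{thm}

So the fractional heat equation holds at positive times whatever the spectrum, but with a modified initial condition. Each phonon is first displaced by its free flight up to the first collision. This displacement is negligible for $|k|\gg\delta^{1/2}$, macroscopic for $|k|\asymp\delta^{1/2}$, and sends the energy to infinity for $|k|\ll\delta^{1/2}$.

\subsection{Evolution of the Wigner transform}\label{evol}

Fix $|\xi|\le1$, write $F_\pm(k)=F(k_\pm)$, and put
$$
\bar b=\frac{b_++b_-}2,\quad\check b=\frac{b_+-b_-}2,\quad\Delta=\frac{\om_+-\om_-}\eps,\quad\Sigma=\frac{\om_++\om_-}\eps,\quad\sigma=2\Big(\cos\frac\xi2-\cos k\Big).
$$
Then
\begin{equation}\label{basic}
\bar b\asymp k^2+\xi^2,\qquad|\sigma|\le C\bar b,\qquad|\check b|\le C|\xi||k|,\qquad\Sigma\ge c\,\bar b^{1/2}/\eps.
\end{equation}
A \emph{symbol} is a quadruple $f=(w,y,j,z)$ of bounded complex functions on $\T$, with $j$ odd and the others even. We write $g=w+y$ and define
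$$
Q_f(u,u')=\int\hat u(-k_-)^TG_f(k)\hat u'(k_+)\,dk,\qquad G_f=\begin{pmatrix}w-y&j-z\\-j-z&w+y\end{pmatrix}.
$$
This bilinear form is symmetric because $G_f(-k)=G_f(k)^T$. Let $Q_f(u)=Q_f(u,u)$. By polarization, $\sup_{\|u\|=1}|Q_f(u)|\asymp\|f\|_\infty$. If $J_e,J_o$ are the even and odd parts of $J$, then $W(\psi;\xi,J)=Q_{f_J}(u)$ with $f_J=(J_e,0,iJ_o,0)$. We set
$$
\one=(1,0,0,0),\qquad(f,f')=\int(ww'+yy'+jj'+zz')\,dk,\qquad\bar f=(f,\one).
$$

We compute the It\^o correction. Let $r_x=\ip{d_x}u$ and $\pi_u(k)=\hat u^2(k_+)\hat u^2(-k_-)$, an even function. Then
\begin{gather*}
\pi_{B_xu}(k)=\sigma(k)e^{-i\xi x}\big(e^{i\xi/2}r_x^2+e^{-i\xi/2}r_{x-1}^2-2r_xr_{x-1}\cos k\big),\\
\sum_xe^{-i\xi(x+1/2)}r_x^2=\int\sigma\pi_u\,dk,\qquad\sum_xe^{-i\xi x}r_xr_{x-1}=\int\sigma\pi_u\cos k\,dk.
\end{gather*}
Hence $\sum_xQ_f(B_xu)=Q_{\cK f}(u)$, where $\cK f=(Rg,Rg,0,0)$ and $R$ is the operator with kernel
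$$
R(k,k')=\sigma(k)\sigma(k')(\cos\xi-\cos k\cos k').
$$
Define $\cL_0$ by $G_{\cL_0f}=A_-^TG_f+G_fA_+$, and let $\cL=\cL_0+\cK$ and $\cC=R-\bar b$. It\^o's formula gives
\begin{gather}
dQ_f(u)=Q_{\cL f}(u)\,dt+2\sum_xQ_f(u,B_xu)\,d\mathsf w_x,\label{ito}\\
\cL f=\big(\cC g-\Delta j,\ \ \cC g-\Sigma z,\ \ \Delta w-\bar bj+\check bz,\ \ \Sigma y-\bar bz+\check bj\big).\label{L}
\end{gather}
From $R1=\sigma\,(2\cos\frac\xi2\cos\xi+\cos k)$ we get
\begin{equation}\label{C1}
|\cC1|\le C\xi^2,\qquad-\int\cC1\,dk=4-4\cos^2\tfrac\xi2\cos\xi=3\xi^2+O(\xi^4).
\end{equation}

Let $T_t=e^{t\cL}$ and $T_t^0=e^{t\cL_0}$. For deterministic data, $\E Q_f(u(t))=Q_{T_tf}(u(0))$, while $Q_f(S_tu)=Q_{T^0_tf}(u)$. Conservation of energy therefore bounds $T_t$ on $L^\infty$. The transpose of $T_t$ for $(\cdot,\cdot)$ is $\mathsf IT_t\mathsf I$, where $\mathsf I$ changes the signs of $j$ and $z$, so $T_t$ is bounded on $L^1$ too. Together with \eqref{S} and \eqref{basic},
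\begin{equation}\label{bounds}
\|T_t\|_{\infty\to\infty}+\|T_t\|_{1\to1}\le C,\qquad|T_t^0f|\le Ce^{-c\bar bt}|f|,\qquad|\cK f|\le C\bar b\int\bar b|f|\,dk.
\end{equation}

\section{Convergence of the Wigner transform}\label{sec3}

Let $\Theta=\int\vartheta_\delta|\hat\psi(0)|^2dk$. Let $u^\circ(t)=S_tu(0)$ be the damped wave and $\psi^\circ(t)$ its wave function. It loses energy at site $x$ at the rate $q_x(t)=\sum_{x'}|(B_{x'}u^\circ(t))_x|^2$, so $\int_0^\infty\sum_xq_x\,dt\le\|u(0)\|^2$. With $\xi=\eps\delta p$ and $t_\delta=t\delta^{-\nu}$, define
$$
\mathcal W=W(\psi^\circ(t_\delta);\xi,J)+\bar J\int_0^{t_\delta}e^{-\hat c|\delta p|^\nu(t_\delta-s)}\sum_xe^{-i\xi x}q_x(s)\,ds.
$$
The first term is the surviving wave. The second is the heat it has produced, propagated by the macroscopic equation.

\begin{thm}\label{rates}
Let $0<t_0\le t_1$. There is $C$, depending also on $t_0,t_1$, with the following property. For all $\eps,\delta\in(0,1]$, $t\in[t_0,t_1]$, $p\in\R$, $\|J\|_\infty\le1$ and deterministic $\psi(0)$ of norm one, the variable $W=W(\psi(t_\delta);\xi,J)$ satisfies
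\begin{align}
|\E W-\mathcal W|&\le C(1+|p|)\varrho_\delta,\label{r1}\\
\Var W&\le C(1+|p|)^2\begin{cases}\delta+\delta^{1/2}\Theta&\text{without pinning},\\ \delta&\text{with pinning}.\end{cases}\label{r2}
\end{align}
Moreover $\mathrm{Err}=W-\bar Je^{-\hat c|p|^\nu t}W(\psi(0);\xi,1)$ satisfies
\begin{equation}\label{r3}
|\E\,\mathrm{Err}|\le C(1+|p|)(\varrho_\delta+\Theta),\qquad(\E|\mathrm{Err}|^2)^{1/2}\le C(1+|p|)(\delta^{1/2}+\Theta).
\end{equation}
\end{thm}

Since $\Theta\le1$, the variance tends to zero uniformly over all initial states. Under the hypothesis of \cite{KS}, $\Theta$ is $O(\delta^a)$ without pinning and $O(\delta^{2a\wedge1})$ with it. The rate is thus $\delta^{1/2}$ as soon as $a\ge1/2$, respectively $a\ge1/4$.

\begin{prop}\label{sharp}
Fix $t>0$ and $p=1$, and let $\delta$ be small. Here constants may depend on $t$.
\begin{itemize}
\item[1)] Suppose $\hat\alpha''(0)\ne0$. There are $K,k_0$ such that, if $K\ka_\delta\le k_*\le k_0$ and $\hat\psi(0)$ is the normalized indicator of $[k_*,2k_*]$, then $|\E\,\mathrm{Err}|\ge c\Theta-C\varrho_\delta$ for $J=1$ and every $\eps$.
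\item[2)] Without pinning, for every $\eps$ there are $J$ and $\psi(0)$ as in Theorem \ref{rates} with $\Theta\le\delta$ and $|\E\,\mathrm{Err}|\ge c\delta^{1/2}$.
\item[3)] With pinning, $\eps=1$ and $J=1$, there are Gaussian data with $\E\|\psi(0)\|^2=1$, $\E\Theta^2\le C\varrho_\delta^2$ and $\E|\mathrm{Err}|^2\ge c\delta$.
\end{itemize}
\end{prop}

Thus neither term of $\delta^{1/2}+\Theta$ can be improved. Taking $k_*=K\ka_\delta$ in part 1) gives an error that does not vanish, so $\ka_\delta$ is the right scale in \eqref{H2}. We do not claim optimality of the logarithm in $\varrho_\delta$, of the term $\delta^{1/2}\Theta$ in \eqref{r2}, or of the pinned variance bound when $\eps\ll1$.

We now state the two ingredients of Theorem \ref{rates}. In them $t$ is the time of \eqref{sde}. Let $\eta=\xi/\eps$ satisfy $0<|\eta|\le\eta_0$, with $\eta_0$ a small constant, and put
\begin{gather*}
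\mu=\hat c|\eta|^\nu,\quad\ka=\ka_{|\eta|},\quad\vartheta=\vartheta_{|\eta|},\quad\varrho=\varrho_{|\eta|},\quad\zeta_t=\varrho+(1+t)^{-1/2},\\
\Gamma_t=\int_0^te^{-\mu(t-s)}T_s^0\cK\one\,ds.
\end{gather*}
Note that $|\xi|\le\ka\le\varrho$, that $\xi^2+\varrho^3\le C\mu\le C\ka^2$, and that $\int\vartheta\le C\varrho$ and $\int\vartheta^2\le C\ka$.

\begin{thm}\label{mean}
For $\|f\|_\infty\le1$ and $t\ge0$,
\begin{align}
\|T_tf-e^{-\mu t}\bar f\one\|_1&\le C\zeta_t,\label{m1}\\
\|T_tf-T_t^0f-\bar f\,\Gamma_t\|_\infty&\le C\zeta_t,\label{m2}\\
|T_tf(k)-e^{-\mu t}\bar f\one|&\le C\big(\zeta_t+\vartheta(k)+e^{-ck^2t}\big).\label{m3}
\end{align}
\end{thm}

\begin{thm}\label{var}
For $\|f\|_\infty\le1$, $t\ge1$ and deterministic $u(0)$ of norm one,
$$
\Var Q_f(u(t))\le C\big(t^{-1/\nu}+\mu t^{1-1/\nu}+\xi^2t^{1/2}+\varrho^2+\mathcal R\big),
$$
where $\mathcal R=\int(\ka\vartheta+t^{-1/2}e^{-ck^2t})|\hat u(0)|^2dk$ without pinning, and $\mathcal R=\ka$ with pinning.
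\end{thm}

These are proved in Sections \ref{sec4} and \ref{sec6}. Theorem \ref{layer} and Proposition \ref{sharp} are proved in Section \ref{sec7}.

\begin{proof}[Proof of Theorem \ref{rates}]
The claims are trivial if $|\delta p|>\eta_0$ or $t_\delta<1$, and the case $p=0$ follows by continuity. Otherwise apply Theorems \ref{mean} and \ref{var} to $f_J$, with $\eta=\delta p$, at time $t_\delta$. We have
$$
\zeta_{t_\delta}\le C(1+|p|)\varrho_\delta,\qquad\vartheta\le(1+|p|)\vartheta_\delta,\qquad e^{-ck^2t_\delta}\le C\vartheta_\delta(k).
$$
Since $\mathcal W$ is the value at $u(0)$ of the form with symbol $T^0_{t_\delta}f_J+\bar J\,\Gamma_{t_\delta}$, estimate \eqref{m2} gives \eqref{r1}. Theorem \ref{var} gives \eqref{r2}. As $|\xi|\le\ka$, we have $\vartheta(k)\le C\vartheta(k_\pm)$, so \eqref{m3} and the Cauchy--Schwarz inequality give the first bound in \eqref{r3}. The second follows from the first and \eqref{r2}.
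\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F=\int\tilde J\,dk$ and $F_t=\exp\{-t\hat c(-\partial_y^2)^{\nu/2}\}F$. Condition on the initial data, use \eqref{r3} and homogeneity, and integrate in $p$. This yields
$$
\E\Big|\ip{W_n(t)}{\tilde J}-\frac1{2n}\sum_xF_t\Big(\frac xn\Big)|\psi_x(0)|^2\Big|\le\frac Cn\,\E\big[\delta^{1/2}\|\psi(0)\|^2+\Theta\big]\int_\R(1+|p|)\|J(p,\cdot)\|_\infty dp.
$$
The right side tends to zero by \eqref{H1} and \eqref{H2}, because $\vartheta_\delta\le1/K$ for $|k|\ge K\ka_\delta$, $K\ge1$. Finally, $F_t\in C_0(\R)$ converges uniformly as $\eps\to\eps_*$, so \eqref{H3} applies.
\end{proof}

\section{Proof of Theorem \ref{mean}}\label{sec4}

The operator $\cL$ is real, so in this section symbols may be taken real.

\subsection{Dissipation}

Here we only assume $0<|\xi|\le\xi_0$, with $\xi_0$ a small constant. There is no restriction on $\eta$. Let $I=\{|k|\ge|\xi|\}$ and
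\begin{align*}
m=m(f)&=\int gR1\,dk\Big/\int R1\,dk,\\
\cD(f)&=\xi^2|m|^2+\int\big(\bar b|g-m|^2+b_+|j-z|^2+b_-|j+z|^2\big)dk,\\
\cE(f)&=\cD(f)+\int_I\bar b\,|f-m\one|^2dk.
\end{align*}

\begin{lemma}\label{diss}
There is a quadratic form $H\asymp\|\cdot\|_2^2$ such that $f_t=T_tf$ satisfies $\frac d{dt}H(f_t)\le-c\,\cE(f_t)$. Moreover
\begin{equation}\label{intD}
\int_0^\infty\big(\cE(f_t)+|\xi|^\nu|m(f_t)|^2\big)dt\le C\|f\|_2^2.
\end{equation}
\end{lemma}

\begin{proof}
The form $(Rg,g)$ is a difference of two squares, so it has at most one positive direction. Since $(R1,1)>0$ and $g'=g-m$ satisfies $(Rg',1)=0$, we get $(Rg',g')\le0$. By \eqref{C1} and the bound $\|g'\|_1^2\le C|\xi|^{-1}\int\bar bg'^2$,
$$
-(\cC g,g)\ge\int\bar bg'^2-C\xi^2|m|\,\|g'\|_1+2\xi^2m^2\ge\frac12\int\bar bg'^2+\xi^2m^2.
$$
By \eqref{L}, $(\cL f,f)=(\cC g,g)-\frac12\int[b_+(j-z)^2+b_-(j+z)^2]$. Hence $\frac d{dt}\|f_t\|_2^2\le-\cD(f_t)$.

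On $I$ we have $b_\pm\asymp\bar b$, so $\int_I\bar b(j^2+z^2)\le C\cD$. Writing $\cC g=m\,\cC1+\cC g'$ we also see that $\int|\cC g|^2/\bar b\le C\cD$. As $\bar b/\Sigma\le C$, along the flow
$$
\frac d{dt}\int_I\frac{\bar b}\Sigma\,yz=\int_I\bar b(y^2-z^2)+\int_I\frac{\bar b}\Sigma\big[z\,\cC g+y(\check bj-\bar bz)\big]\ge\frac12\int_I\bar by^2-C\cD.
$$
So $H=\|f\|_2^2-a\int_I\bar b\Sigma^{-1}yz$ has the required properties for small $a>0$. This proves \eqref{intD} when $\nu=2$.

Without pinning, $|\Delta|\ge c|\xi|/\eps\ge c\bar b$ on $I'=\{|\xi|\le|k|\le|\xi|^{1/2}\}$. Therefore
\begin{align*}
\frac d{dt}\int_{I'}\frac{\bar b}\Delta\,wj&=\int_{I'}\bar b(w^2-j^2)+\int_{I'}\frac{\bar b}\Delta\big[j\,\cC g+w(\check bz-\bar bj)\big]\\
&\ge\frac12\int_{I'}\bar bw^2-C\cD\ge c|\xi|^{3/2}m^2-C\cE.
\end{align*}
Integration in time completes the proof.
\end{proof}

\subsection{An approximate eigenfunction}

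We return to $0<|\eta|\le\eta_0$. We have $|\Delta|\le C|\eta|$, and $|\Delta|\le C|\eta||k|$ in the pinned case. In both cases $|\Delta|/\bar b\le C\vartheta$ for $|k|\ge\ka$. Put
$$
V=\Delta^2/\bar b,\qquad\chi=\bar b^2/(\bar b^2+\Delta^2).
$$
Then $V\chi=\bar b(1-\chi)\le C\ka^2$ and $1-\chi\le C\vartheta^2$.

\begin{lemma}\label{quasi}
There is a symbol $\Psi$ with $\|\Psi-\one\|_1\le C\varrho$ and $\|(\cL+\mu)\Psi\|_1\le C\mu\varrho$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{mu}
3\xi^2+\int\frac{\bar b\Delta^2}{\bar b^2+\Delta^2}\,dk=\mu+O(\mu\ka).
\end{equation}
Without pinning, $\mu\ka\asymp\eta^2$. The regions $|k|\le|\xi|$ and $|k|\ge k_0$, with $k_0$ a small constant, contribute $O(\eta^2)$. In between, $\bar b/(3k^2)=1+O(k^2+\xi^2/k^2)$ and $|\Delta|=\beta(1+O(k^2))$, where $\beta=\om'(0+)|\eta|$. The integrand is $O(k^2\wedge\eta^2k^{-2})$ and its logarithm is Lipschitz in $(\log\bar b,\log|\Delta|)$. So, up to $O(\eta^2)$, the left side of \eqref{mu} is the Lebesgue integral
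$$
\frac1{2\pi}\int_\R\frac{3s^2\beta^2}{9s^4+\beta^2}\,ds=\frac{\beta^{3/2}}{\sqrt{24}}=\mu.
$$
With pinning, $V\le C\eta^2$, so $\int V\chi=\int V+O(|\eta|^3)$. Also $\Delta=\eta(\om'+O(\xi^2|k|))$ and $\bar b=b+O(\xi^2)$, so $\int V=\eta^2\int(\om')^2/b+O(|\eta|^3)$. This proves \eqref{mu}.

Let $h=(V-\cC)\chi=R(1-\chi)-\cC1$. By \eqref{C1} and \eqref{mu}, $\|h\|_\infty\le C\mu$ and $\int h=\mu+O(\mu\ka)$. Denote by $R^0,\cC^0$ the operators for $\xi=0$. The finite rank operator $\Pi\varphi=R^0(\varphi/b)$ has a bounded, a.e.\ positive kernel and preserves integrals. The only fixed points of its transpose are the constants. By the Fredholm alternative there is an even $\varphi$ with $\Pi\varphi-\varphi=h-\int h$ and $\|\varphi\|_\infty\le C\mu$.

Put $g_1=1_{\{|k|>\ka\}}\varphi/b$. Then $\|g_1\|_\infty\le C$ and $\|g_1\|_1\le C\ka$. Each of the three functions
$$
\cC^0g_1-\Big(h-\int h\Big)=(1-\Pi)\big(1_{\{|k|\le\ka\}}\varphi\big),\qquad(\cC-\cC^0)g_1,\qquad Vg_1
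$$
has $L^1$ norm at most $C\mu\ka$. For the second use $\|\cC-\cC^0\|_{1\to1}\le C\xi^2$, and for the third $|Vg_1|\le C\mu\vartheta^2$. Thus $g=\chi+g_1$ satisfies
\begin{equation}\label{geq}
\|(\cC-V)g+\mu\|_1\le C\mu\ka,\qquad\|g-1\|_1\le C\ka,\qquad|\cC g|\le C\mu+\bar b(1-\chi),
\end{equation}
the last bound coming from $\cC g=\cC1+(R-\bar b)(g-1)$. Define
$$
j=\frac{\Delta g}{\bar b},\qquad z=\frac{\cC g}\Sigma,\qquad y=\frac{\bar bz-\check bj}\Sigma,\qquad\Psi=(g-y,y,j,z).
$$
By \eqref{L}, $\cL\Psi=((\cC-V)g,\,0,\,\check bz-\Delta y,\,0)$. From \eqref{basic} and \eqref{geq},
$$
|j|\le C\vartheta,\qquad\|z\|_1\le C\ka^2\eps\log\frac1{|\xi|}\le C\ka,\qquad|y|\le C(|\cC g|+|\xi|\vartheta),\qquad|\check bz|\le C|\xi||\cC g|.
$$
Since $\|\cC g\|_1\le C\mu$ and $\int|\Delta|\vartheta\le C\mu$, we get $\|\Psi-\one\|_1\le C\varrho$ and $\|\cL\Psi+\mu\one\|_1\le C\mu\ka$. The lemma follows.
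\end{proof}

\subsection{Conclusion of the proof}

Duhamel's formula, Lemma \ref{quasi} and \eqref{bounds} give
\begin{equation}\label{T1}
\|T_t\one-e^{-\mu t}\one\|_1\le C\varrho,\qquad t\ge0.
\end{equation}
Let $\|f\|_\infty\le1$ and $\bar f=0$, and put $f_t=T_tf$. By transposition, \eqref{T1} gives $|(f_t,\one)|\le C\varrho$. Splitting $\T$ at $|k|=r\ge|\xi|$, we obtain
$$
\|f_t\|_2^2\le\|f_t-m\one\|_2^2+(f_t,\one)^2\le C\big(r+r^{-2}\cE(f_t)+\varrho^2\big).
$$
With $r=|\xi|+\cE^{1/3}$ this reads $H\le C(\cE^{1/3}+\varrho)$. By Lemma \ref{diss}, $\dot H\le-c(H-C\varrho)_+^3$, so $\|f_t\|_2^2\le C\zeta_t$. If $f'$ is another such symbol, then
$$
|(T_tf,f')|=|(T_{t/2}f,\mathsf IT_{t/2}\mathsf If')|\le C\zeta_t.
$$
Together with the bound on $(f_t,\one)$, this gives $\|T_tf\|_1\le C\zeta_t$. Adding \eqref{T1} proves \eqref{m1}.

Insert \eqref{m1} into $T_tf=T_t^0f+\int_0^tT_s^0\cK T_{t-s}f\,ds$. By \eqref{bounds} and \eqref{conv}, the error at $k$ is at most $C\int_0^t\bar be^{-c\bar bs}\zeta_{t-s}\,ds\le C\zeta_t$. This is \eqref{m2}.

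Finally, for every $h$ and pointwise in $k$,
\begin{equation}\label{id}
\int_0^te^{-\mu(t-s)}T_s^0(\cL_0+\mu)h\,ds=T_t^0h-e^{-\mu t}h.
\end{equation}
Taking $h=\one$ gives
\begin{equation}\label{Gamma}
\Gamma_t=e^{-\mu t}\one-T_t^0\one+\int_0^te^{-\mu(t-s)}T_s^0(\cL+\mu)\one\,ds,\qquad\cL\one=(\cC1,\cC1,\Delta,0).
\end{equation}
For $|k|\ge\ka$ the integral is $O((|\Delta|+\mu)/\bar b)=O(\vartheta)$, and \eqref{m3} follows from \eqref{m2}. For $|k|\le\ka$ we have $\vartheta=1$ and \eqref{m3} is trivial.\qed

\section{Decay of the fourth moments}

Throughout this section $u(0)$ is deterministic. Write $u(t)=S_tu(0)+M(t)$, so that $M(t)=\sum_y\int_0^tS_{t-s}B_yu(s)\,d\mathsf w_y(s)$, and put
$$
\Phi_u(t)=\sum_x\E\ip{d_x}{u(t)}^4\quad\text{when }u(0)=u.
$$

\begin{thm}\label{deloc}
For all $\eps\in(0,1]$, $t\ge0$, $\|u\|=1$ and $v\in\ell^2(\Z;\mathbb C^2)$,
$$
\Phi_u(t)\le C(1+t)^{-1/\nu},\qquad\sum_x\E|\ip{\tau_xv}{M(t)}|^4\le C\|v\|^4(1+t)^{-1/\nu}.
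$$
\end{thm}

\subsection{Martingale estimates}

Let $\lambda_v(r)=\int be^{-c_0br}|\hat v|^2dk$. By \eqref{S} and Plancherel's identity,
\begin{equation}\label{lam}
\sum_y|\ip v{S_rd_y}|^2\le C\lambda_v(r),\qquad\int_0^\infty\lambda_v\,dr\le C\|v\|^2,\qquad\lambda_v(r)\le\frac{C\|v\|^2}{1+r}.
\end{equation}

\begin{lemma}\label{mart}
We have $\E|\hat M(t,k)|^2\le C\|u\|^2$ and
\begin{equation}\label{bdg}
\sum_x\E|\ip{\tau_xv}{M(t)}|^4\le C\|v\|^2\int_0^t\lambda_v(t-s)\Phi_u(s)\,ds.
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from the It\^o isometry, \eqref{S} and $\sum_y|\widehat{B_yu}(k)|^2\le Cb(k)\|u\|^2$. The stochastic integral $\ip{\tau_xv}{M(t)}$ has quadratic variation at most
$$
2\int_0^t\sum_y|\ip{\tau_xv}{S_{t-s}d_y}|^2\big(\ip{d_{y-1}}{u(s)}^2+\ip{d_{y+1}}{u(s)}^2\big)ds.
$$
Apply Burkholder's inequality, then the Cauchy--Schwarz inequality in $(s,y)$, and sum over $x$ using \eqref{lam}.
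\end{proof}

Next we bound the variance of a quadratic form. For $0<|\xi|\le\xi_0$, a symbol $f$ and $\iota\in\{-1,0\}$, define the vector $v_\iota(f)$ by
$$
\ip{v_\iota(f)}u=Q_f(u,d_\iota)-m(f)\ip{d_\iota}u.
$$
Then $\hat v_\iota(k_-)=G_f(k)\hat d_\iota(k_+)-m\hat d_\iota(k_-)$. Consequently
\begin{equation}\label{v}
|\hat v_\iota(k_-)|\le Cb_+^{1/2}\big(|j-z|+|g-m|\big)(k)+C|\xi||m|,\qquad\|v_\iota(f)\|^2\le C\cD(f).
\end{equation}
The terms containing $m$ cancel in the identity
$$
Q_f(u,B_0u)=\ip{d_0}u\ip{v_{-1}}u-\ip{d_{-1}}u\ip{v_0}u,
$$
and a shift by $x$ multiplies $Q_f$ by $e^{-i\xi x}$. By \eqref{ito}, $s\mapsto Q_{f_{t-s}}(u(s))$ is a martingale, where $f_r=T_rf$. Hence
\begin{equation}\label{varf}
\Var Q_f(u(t))\le C\sum_{\iota,\iota'\in\{-1,0\}}\int_0^t\sum_x\E\Big[|\ip{\tau_xv_\iota(f_{t-s})}{u(s)}|^2\ip{d_{x+\iota'}}{u(s)}^2\Big]ds.
\end{equation}

\subsection{Proof of Theorem \ref{deloc}}

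Until the last step we take $u(0)=d_0$, and write $\Phi=\Phi_{d_0}$ and $X(t)=1+\int_0^t\Phi\,ds$. By \eqref{lam} and \eqref{bdg}, for deterministic $v$,
\begin{equation}\label{loc}
\sum_x\E|\ip{\tau_xv}{u(t)}|^4\le C\|v\|^2\Big(\lambda_v(t)+\int_0^t\lambda_v(t-s)\Phi(s)\,ds\Big).
\end{equation}
In particular, the integral of the left side over $[0,t]$ is at most $C\|v\|^4X(t)$. We shall derive a closed inequality for $X$.

\subsubsection*{Step 1: the four point function}
By It\^o's formula, $\E u(t)^{\otimes4}=e^{t\mathbf L}u(0)^{\otimes4}$ with $\mathbf L=\mathbf A+\frac12\sum_x\mathbf B_x^2$. Here $\mathbf A$ and $\mathbf B_x$ are the sums of the actions of the skew operators $A-\frac12\sum B_x^2$ and $B_x$ on the four factors. If $\mathsf P$ changes the sign of the first component of $u$, then
\begin{equation}\label{rev}
\mathbf L^T=\mathsf P^{\otimes4}\mathbf L\mathsf P^{\otimes4},\qquad\mathsf Pd_x=d_x.
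\end{equation}
Since $\om$ is Lipschitz, $\tilde\om\in\ell^1$, and the matrix of $\mathbf L$ has uniformly summable rows and columns. Thus $\mathbf L$ is bounded on $\ell^1$. It is also bounded on the Hilbert space of arrays on $(\Z\times\{1,2\})^4$ that are invariant under simultaneous shifts, with the norm $\|\cdot\|_\sharp$ obtained by summing squares over one representative of each orbit. So $\cN(t)=\sum_x\E(\tau_xu(t))^{\otimes4}$ belongs to this space and equals $e^{t\mathbf L}\cN(0)$. Let $N(t)=\|\cN(t)\|_\sharp^2$. Unfolding the sum over $x$ in $\mathbf L$, and using \eqref{rev}, we get
\begin{equation}\label{N}
-\dot N(t)=\|\mathbf B_0\cN(t)\|_{\ell^2}^2=:D(t),\qquad\Phi(2t)=(\cN(2t),\cN(0))_\sharp\le N(t).
\end{equation}

If $u'$ is an independent copy of $u$, then $N(t)=\sum_x\E\ip{\tau_xu'(t)}{u(t)}^4$. Apply \eqref{loc} conditionally on $v=u'(t)$. We have $\|v\|^2=2$ and, by Lemma \ref{mart}, $\E\lambda_v(r)\le C(1+r)^{-3/2}$. Therefore
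\begin{equation}\label{intN}
\int_0^tN\,ds\le CX(t).
\end{equation}
Integrating by parts gives $\int_0^t(1+s)D\,ds\le CX(t)$, and so
\begin{equation}\label{rootD}
\int_0^tD^{1/2}ds\le C\big(X(t)\log(1+t)\big)^{1/2}.
\end{equation}

\subsubsection*{Step 2: local averaging}
Let $h_y=\sum_x\E\ip{d_x}{u(t)}^2\ip{d_{x+y}}{u(t)}^2$, so that $h_{-y}=h_y\ge0$ and $h_0=\Phi$. We claim that
\begin{equation}\label{block}
|3h_y-\Phi|\le C_yD^{1/2},\qquad y\ge2.
\end{equation}
For finitely supported $v$ put $F(v)=\ip{\cN(t)}{v^{\otimes4}}$. As $\mathbf B_x$ is skew and $\cN$ is shift invariant,
$$
\Big|\frac d{d\theta}F(e^{\theta B_x}v)\Big|\le D^{1/2}\|v\|^4.
$$
The operators $B_1,\dots,B_y$ generate the Lie algebra $\mathfrak{so}(E_y)$, where $E_y=\operatorname{span}(d_0,\dots,d_y)$. Indeed, this is clear for $y=1$. For $y\ge2$ the orthogonal complement of $\mathfrak{so}(E_{y-1})$ in $\mathfrak{so}(E_y)$ is isomorphic to $E_{y-1}$, which is an irreducible real module, and $B_y\notin\mathfrak{so}(E_{y-1})$. Hence every rotation of $E_y$ is a finite product of the maps $e^{\theta B_x}$.

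For $y\ge2$ the vectors $v_\pm=(d_0\pm d_y)/\sqrt2$ have the same norm as $d_0$. So $|F(v_\pm)-F(d_0)|\le C_yD^{1/2}$. Since $F(d_0)=\Phi$ and $F(v_+)+F(v_-)=\Phi+3h_y$, the claim follows.

\subsubsection*{Step 3: closing the inequality}
Let $Z(t,\xi)=\sum_xe^{-i\xi x}\ip{d_x}{u(t)}^2$. Then $\E|Z|^2=\sum_yh_ye^{i\xi y}$. Also $Z=e^{i\xi/2}Q_f(u(t))$ with $f=\frac12(\sigma,\sigma,0,0)$. Let $0<|\xi|\le\xi_0$, and let $g_t$ correspond to $f_t=T_tf$. We have
$$
|\E Z|=|Q_{f_t}(d_0)|=\Big|\int\sigma g_t\,dk\Big|\le C\big(|m(f_t)|+\cD(f_t)^{1/2}\big).
$$
By \eqref{intD} and $|Z|\le C$,
\begin{equation}\label{EZ}
\int_0^t|\E Z|^2ds\le C(t\wedge|\xi|^{-\nu}).
\end{equation}
Next integrate \eqref{varf} in time. Keeping the index $r$ of $f_r$ fixed, apply the Cauchy--Schwarz inequality and the integrated form of \eqref{loc}. By \eqref{v} and \eqref{intD},
\begin{equation}\label{VZ}
\int_0^t\Var Z\,ds\le CX(t)\int_0^\infty\cD(f_r)\,dr\le CX(t).
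\end{equation}

Let $K_\ell(\xi)=\sum_y(1-|y|/\ell)_+e^{i\xi y}$ be the Fej\'er kernel, with $\ell\ge4$. It satisfies $0\le K_\ell\le\ell$ and $\int K_\ell=1$, and $K_\ell\le C$ for $\xi_0\le|\xi|\le\pi$. By \eqref{block} and $\int\E|Z|^2d\xi=\Phi$,
$$
\frac{\ell-3}3\,\Phi-C_\ell D^{1/2}\le\int K_\ell\,\E|Z|^2d\xi\le C\Phi+\int_{|\xi|\le\xi_0}\big(K_\ell\Var Z+\ell\,|\E Z|^2\big)d\xi.
$$
Integrate over $[0,t]$ and use \eqref{rootD}, \eqref{EZ} and \eqref{VZ}:
$$
\frac{\ell-3}3\,(X(t)-1)\le CX(t)+C_\ell\Big[\big(X(t)\log(1+t)\big)^{1/2}+t^{1-1/\nu}\Big].
$$
The first constant on the right does not depend on $\ell$. Fixing $\ell$ large, we conclude that $X(t)\le C(1+t)^{1-1/\nu}$. Since $N$ is nonincreasing, \eqref{N} and \eqref{intN} give $\Phi(t)\le C(1+t)^{-1/\nu}$.

\subsubsection*{Step 4: arbitrary data}
Let $\|u\|=1$. By \eqref{rev} and shift invariance,
$$
\Phi_u(t)=\sum_x\E\ip{\tau_x\mathsf Pu}{u'(t)}^4,
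$$
where $u'$ is the solution started from $d_0$. Now \eqref{loc}, \eqref{lam} and \eqref{conv} with $\gamma=1/\nu$ give the first assertion of the theorem. The second follows from the first, \eqref{bdg} and \eqref{conv}.\qed

\section{Proof of Theorem \ref{var}}\label{sec6}

We need a bound on the dissipation at a fixed time.

\begin{lemma}\label{pointD}
If $\|f\|_\infty\le1$, then $\cD(T_rf)\le C\big((1+r)^{-1}+\mu\big)$ for all $r\ge0$.
\end{lemma}

\begin{proof}
The functional $\cD^{1/2}$ is a seminorm, with $\cD(h)\le C\int\bar b|h|^2$ and $\cD(\one)=\xi^2$. So we may assume $r\ge1$. By \eqref{m1} and \eqref{bounds},
\begin{equation}\label{crude}
\cD(T_sh)\le C\zeta_s\|h\|_\infty^2.
\end{equation}
By \eqref{intD} there is $\tau\in[r/3,2r/3]$ with $\cD(T_\tau\one)\le C/r$. By \eqref{m1}, $T_{r-\tau}f=a\one+h$ with $|a|+\|h\|_\infty\le C$ and $\|h\|_1\le C\zeta_r$. It remains to estimate
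$$
T_\tau h=T_\tau^0h+\int_0^\tau T_{\tau-s}\cK T_s^0h\,ds.
$$
By \eqref{bounds}, $\cD(T_\tau^0h)\le Cr^{-3/2}$ and $\|\cK T_s^0h\|_\infty\le C\int\bar be^{-c\bar bs}|h|\,dk$. The last quantity is at most $C(1+s)^{-3/2}$, and its integral over $s>0$ is at most $C\zeta_r$. Split the time integral at $\tau/2$ and use \eqref{crude}. This gives $\cD(T_\tau h)^{1/2}\le C(\zeta_r^{3/2}+r^{-1/2})$, which suffices because $\varrho^3\le C\mu$.
\end{proof}

Substitute $u(s)=M(s)+S_su(0)$ in the first factor under the expectation in \eqref{varf}. By the Cauchy--Schwarz inequality, Theorem \ref{deloc} and \eqref{v}, the contribution of $M$ is at most
$$
C\int_0^t\cD(f_{t-s})(1+s)^{-1/\nu}ds\le C\big(t^{-1/\nu}+\mu t^{1-1/\nu}\big).
$$
Here we used Lemma \ref{pointD} for $s\le t/2$, and \eqref{intD} for $s\ge t/2$.

For the other part, take the supremum over $x$ in the first factor and use $\sum_x\ip{d_x}u^2\le4$. The contribution is at most
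$$
C\sum_\iota\int_0^t\Big(\int|\widehat{v_\iota(f_{t-s})}|\,|\hat u(0)|\,e^{-ck^2s}dk\Big)^2ds.
$$
By \eqref{m1}, $|m(f_r)-e^{-\mu r}\bar f|\le C\zeta_r$. Hence \eqref{v} and \eqref{m3} give
$$
|\widehat{v_\iota(f_r)}(k)|\le C\big(|\xi|+|k|\zeta_r+|k|e^{-ck^2r}+|k|\vartheta(k)\big).
$$
We apply the Cauchy--Schwarz inequality in $k$ to each of the four terms.
\begin{itemize}
\item The first contributes at most $C\xi^2t^{1/2}$.
\item The second contributes at most $C\int_0^t\zeta_{t-s}^2(1+s)^{-3/2}ds\le C(\varrho^2+t^{-1})$.
\item In the third the exponentials combine to $e^{-ck^2t}$. It contributes at most $Ct^{-1/2}\int e^{-ck^2t}|\hat u(0)|^2$, which with pinning is at most $Ct^{-1/\nu}$.
\item The fourth contributes at most $C\int\vartheta\cdot\int\vartheta|\hat u(0)|^2$, and also at most $C\int\vartheta^2$. Without pinning use the former bound and $\int\vartheta\le C\ka$. With pinning use the latter, which is at most $C\ka$.
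\end{itemize}
Adding these bounds proves the theorem.\qed

\section{Proofs of Theorem \ref{layer} and Proposition \ref{sharp}}\label{sec7}

In this section $p\ne0$ and the macroscopic time are fixed, and constants may depend on them. We write $t$ for $t_\delta\asymp\delta^{-\nu}$.

\subsection{Proof of Theorem \ref{layer}}

By \eqref{r1} and \eqref{r2} we may replace $W$ by $\mathcal W$. Consider first the heat term of $\mathcal W$. Let $J_*=b/(b+i\eta\om')$. By dominated convergence in $p$, it is enough to show that
\begin{equation}\label{star}
\|\Gamma_t-e^{-\mu t}f_{J_*}\|_\infty\to0.
\end{equation}
For $|k|\le|\xi|$ we have $|\Gamma_t|\le Ct\xi^2\to0$ and $|J_*|\le C\xi^2/|\eta|\to0$.

For $|k|\ge|\xi|$ take $h=(\chi,0,j_0,z_0)$, with $j_0=\chi\Delta/\bar b$ and $z_0=\bar b(1-\chi)/\Sigma=O(\ka)$. In this region $|\bar b+i\Delta|\ge c|\eta|$, $|\bar b-b|\le C\xi^2$ and $|\Delta-\eta\om'|\le C|\eta\xi|$. Since $\chi-ij_0=\bar b/(\bar b+i\Delta)$, it follows that $h-f_{J_*}\to0$ uniformly, and that $|h|\le C(\bar b/|\eta|+\ka)$. By \eqref{L},
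$$
\cK\one+\cL_0h=(\cC1,\ \cC1,\ \check bz_0,\ \check bj_0-\bar bz_0)=O\big(\ka\bar b+|\xi|\bar b^{1/2}\big).
$$
Now \eqref{id} and \eqref{bounds} give
$$
|\Gamma_t-e^{-\mu t}h|\le C\Big(\frac1{t|\eta|}+\ka+|\xi|t^{1/2}+\frac\mu{|\eta|}+\mu t\ka\Big)\le C\delta^{1/4}.
$$
This proves \eqref{star}.

It remains to show that the damped wave does not contribute. The quadratic form $\int W(\cdot\,;p/n,J(p,\cdot))\,dp$ has a kernel bounded by $C(1+|x-x'|)^{-2}(1+|x+x'|/n)^{-2}$. Let $\Pi_L$ be the restriction to $|x|\le Ln$. By Schur's test, the value of the form at $\psi^\circ$ is at most $C(\|\Pi_L\psi^\circ\|^2+L^{-1}\|\psi^\circ\|^2)$ in modulus. By tightness, it therefore suffices to prove that $\|\Pi_LS_t\Pi_L\|\to0$ for each $L$.

Fix a small $k_0$. The part of $S_t$ with $|k|\ge k_0$ has norm $O(e^{-ct})$. For $0<|k|\le k_0$,
$$
S_t(k)=e^{-bt/2}\Big[\cos(t\Omega)+\sin(t\Omega)\,\frac{A+b/2}\Omega\Big],\qquad\Omega=\frac1\eps\Big(\om^2-\frac{\eps^2b^2}4\Big)^{1/2}.
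$$
On each half of this interval $|\Omega'|\ge c/\eps$ and $|\Omega''|\le C/\eps$, and the amplitudes have uniformly bounded variation. Since $t/\eps\asymp n\delta^{-1/2}$, for $|x|\le2Ln$ and large $n$ the phases $kx\pm t\Omega$ have derivative at least $ct/\eps$ in modulus. One integration by parts bounds the kernel of this part of $S_t$ by $C\eps/t\le C\delta^{1/2}/n$ at such $x$. Hence $\|\Pi_LS_t\Pi_L\|\le C(L\delta^{1/2}+e^{-ct})\to0$.\qed

\subsection{Proof of Proposition \ref{sharp}}

Now $\eta=\delta$.

1) Let $\mathbf j=(0,0,1,0)$. Pointwise in $k$,
$$
(\cL+\mu)\one=\Delta\mathbf j+O(\mu),\qquad(\cL_0+\mu)\mathbf j=-\bar b\,\mathbf j+O(|\Delta|+|\check b|+\mu).
$$
For $K\ka/2\le|k|\le3k_0$ and $k_0$ small, $|\Delta|/\bar b\asymp\vartheta$, and $\Delta$ has a constant sign for $k>0$. There the quantities $(|\Delta|+|\check b|+\mu)/\bar b$, $\mu/|\Delta|$ and $e^{-c\bar bt}$ are all $O(1/K)$. So \eqref{m2}, \eqref{Gamma} and \eqref{id} with $h=\mathbf j$ give
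$$
T_t\one-e^{-\mu t}\one=\frac\Delta{\bar b}\big(e^{-\mu t}\mathbf j+O(1/K)\big)+O(\varrho_\delta).
$$
At $u(0)$, the form with symbol $(\Delta/\bar b)\mathbf j$ equals $-iW(\psi(0);\xi,\Delta/\bar b)$, which has modulus at least $c\Theta$. The term $O(1/K)$ contributes at most $C\Theta/K$. Take $K$ large.

2) Let $\hat\psi(0)$ be the normalized indicator of $[1,2]$, and let $J$ be the indicator of $\{|k|\le a\ka\}$. Then $\Theta\le\delta$, $\bar J=a\ka/\pi$ and $W(\psi(0);\xi,1)\to1$. There is a uniformly bounded symbol $h$, vanishing for $|k|\le1/2$, such that $Q_f(u(0))=(f,h)$ for all $f$. Thus $\E W=(f_J,\mathsf IT_t\mathsf Ih)$. On the support of $J$ we have $T_t^0\mathsf Ih=0$ and $|J_*|\le Ca^2$. By \eqref{m2} and \eqref{star}, $|\E W|\le(Ca^2+o(1))\bar J$. For small $a$ this gives $|\E\,\mathrm{Err}|\ge\frac12e^{-\mu t}\bar J\ge c\delta^{1/2}$.

3) Here $n=1/\delta$. Let $N\asymp Ln$ be the rank of $\Pi_L$, and let $u(0)$ be centered Gaussian with covariance $\Pi_L/N$. Then $\E\Theta^2\le3(\E\Theta)^2\le C\varrho_\delta^2$. Let $U$ be the random isometry $u(0)\mapsto u(t)$ on the range of $\Pi_L$, and let $G$ be multiplication by $e^{-i\xi x}$. The formula for the variance of a Gaussian quadratic form gives
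$$
\E|\mathrm{Err}|^2\ge2N^{-2}\,\E\|U^TGU-e^{-\mu t}G\Pi_L\|_{\rm HS}^2.
$$
Put $\theta=\|(1-\Pi_L)U\|_{\rm HS}$. By the singular value decomposition, $\Pi_LU$ lies within Hilbert--Schmidt distance $\theta$ of an orthogonal matrix. So $U^TGU$ lies within $3\theta$ of a unitary one, and the norm above is at least $(1-e^{-\mu t})\sqrt N-3\theta$.

By \eqref{r3} and L\'evy's continuity theorem, the mean energy distribution started from a single coordinate is tight on the scale $n$. Hence $\limsup_n\E\theta^2/N\to0$ as $L\to\infty$. For a large fixed $L$ we obtain $\E|\mathrm{Err}|^2\ge c/N\ge c'\delta$.\qed

\begin{thebibliography}{99}

\bibitem{BBO} G. Basile, C. Bernardin, S. Olla, \emph{Momentum conserving model with anomalous thermal conductivity in low dimensional systems}, Phys. Rev. Lett. 96 (2006), 204303.

\bibitem{BB} G. Basile, A. Bovier, \emph{Convergence of a kinetic equation to a fractional diffusion equation}, arXiv:0909.3385.

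\bibitem{BOS} G. Basile, S. Olla, H. Spohn, \emph{Energy transport in stochastically perturbed lattice dynamics}, Arch. Ration. Mech. Anal. 195 (2010), 171--203.

\bibitem{Ber} C. Bernardin, \emph{Hydrodynamics for a system of harmonic oscillators perturbed by a conservative noise}, Stochastic Process. Appl. 117 (2007), 487--513.

\bibitem{BGJ} C. Bernardin, P. Gon\c{c}alves, M. Jara, \emph{$3/4$-fractional superdiffusion in a system of harmonic oscillators perturbed by a conservative noise}, Arch. Ration. Mech. Anal. 220 (2016), 505--542.

\bibitem{BDL} E. Bouin, J. Dolbeault, L. Lafleche, \emph{Fractional hypocoercivity}, arXiv:1911.11020.

\bibitem{BM} E. Bouin, C. Mouhot, \emph{Quantitative fluid approximation in transport theory: a unified approach}, arXiv:2011.07836.

\bibitem{DMS} J. Dolbeault, C. Mouhot, C. Schmeiser, \emph{Hypocoercivity for linear kinetic equations conserving mass}, arXiv:1005.1495.

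\bibitem{GPV} M. Z. Guo, G. C. Papanicolaou, S. R. S. Varadhan, \emph{Nonlinear diffusion limit for a system with nearest neighbor interactions}, Comm. Math. Phys. 118 (1988), 31--59.

\bibitem{JKO09} M. Jara, T. Komorowski, S. Olla, \emph{Limit theorems for additive functionals of a Markov chain}, Ann. Appl. Probab. 19 (2009), 2270--2300.

\bibitem{JKO} M. Jara, T. Komorowski, S. Olla, \emph{Superdiffusion of energy in a chain of harmonic oscillators with noise}, Comm. Math. Phys. 339 (2015), 407--453; arXiv:1402.2988.

\bibitem{KO16} T. Komorowski, S. Olla, \emph{Ballistic and superdiffusive scales in macroscopic evolution of a chain of oscillators}, Nonlinearity 29 (2016); arXiv:1506.06465.

\bibitem{KO26} T. Komorowski, S. Olla, \emph{Boundary thermalization in superdiffusive energy transport}, arXiv:2607.13229.

\bibitem{KOS} T. Komorowski, S. Olla, M. Simon, \emph{The hydrodynamic limit for the energy transport in a stochastically perturbed harmonic chain of oscillators}, arXiv:2609.11229.

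\bibitem{KS} T. Komorowski, \L. St\c{e}pie\'n, \emph{Long time, large scale limit of the Wigner transform for a system of linear oscillators in one dimension}, J. Stat. Phys. 148 (2012), 1--37.

\bibitem{MMM} A. Mellet, S. Mischler, C. Mouhot, \emph{Fractional diffusion limit for collisional kinetic equations}, Arch. Ration. Mech. Anal. 199 (2011), 493--525.

\bibitem{Suda} H. Suda, \emph{A family of fractional diffusion equations derived from stochastic harmonic chains with long-range interactions}, arXiv:1912.01753.

\end{thebibliography}

\end{document}
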